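\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
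\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\1}{\mathbf 1}
\newcommand{\df}{\mathrm{d}}

\title{\bf The $d^{1/3}$ law for the Metropolis-adjusted Langevin
algorithm beyond product targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi(\df x)\propto e^{-U(x)}\,\df x$ be a distribution on $\R^d$ with
$mI_d\preceq\nabla^2U\preceq LI_d$ and $\kappa=L/m$, and suppose that
$\nabla^2U$ is $\gamma L^{3/2}$-Lipschitz in the Frobenius norm, where
$\gamma\geq1$. The scaling limit of Roberts and Rosenthal assigns a cost of
order $d^{1/3}$ to the Metropolis-adjusted Langevin algorithm (MALA) on
smooth product targets. Chen, Gatmiry and Jiang proved a warm-start bound
with dimension dependence $d^{3/7}$ on the class above, and left open whether
$d^{1/3}$ is attainable without product structure. We show that it is. If the
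step size is redrawn at each iteration from the uniform distribution on
$(0,L^{-1}(\gamma^2d)^{-1/3})$, then MALA has a spectral gap of order at least
\[
\frac{1}{\kappa\,(\gamma^2d)^{1/3}},
\]
with no logarithmic loss. For $\kappa\geq2$ and $\gamma\leq d^{1/4}$, this is
optimal up to a universal constant among all step-size distributions, and no
fixed step size guarantees a gap larger than order
$\log(\kappa d)/[\kappa(\gamma d)^{2/3}]$. From a warm start, fixed-step MALA
also attains the $d^{1/3}$ rate, and for this a Poincar\'e inequality can
replace convexity. The proof follows Qin's idea of letting different step
sizes perform different tasks and then aggregating their contributions. We
match step sizes to the spatial scales of a test function. The required
acceptance estimate is obtained by conditioning on the midpoint of the
proposed move.
\end{abstract}

\section{Introduction}

A basic question about a Markov chain Monte Carlo algorithm is how its cost
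grows with the dimension. For a target $\pi(\df x)\propto e^{-U(x)}\,\df x$ on
$\R^d$, the Metropolis-adjusted Langevin algorithm (MALA) at state $x$ draws
\[
Y=x-h\nabla U(x)+\sqrt{2h}\,Z,\qquad Z\sim N_d(0,I_d),
\]
and accepts or rejects $Y$ by the Metropolis--Hastings rule. The classical
answer for MALA is due to \citet{RR1998}: take $h$ of order $d^{-1/3}$ and run
order $d^{1/3}$ iterations. It comes from a diffusion limit for targets with
independent, identically distributed and sufficiently smooth coordinates.

The worst case over a general class is different. If one assumes only
$mI_d\preceq\nabla^2U\preceq LI_d$, then the minimax warm-start mixing time is
$\kappa\sqrt d$ up to logarithms, where $\kappa=L/m$
\citep{Chewi2021,WSC2022}. The hard targets have rapidly oscillating
Hessians, so one may hope that regularity of the Hessian restores the exponent
$1/3$. \citet{CGJ2023} studied the condition
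\[
\norm{\nabla^2U(x)-\nabla^2U(y)}_{\mathrm F}\leq\gamma L^{3/2}\abs{x-y}.
\]
It holds with a dimension-free $\gamma$ for products with bounded third
derivatives, and also for many dependent targets, including logistic regression
posteriors (Remark~\ref{rem:examples}). Under this condition they recovered
the product exponent $1/4$ for Hamiltonian Monte Carlo. For MALA they obtained
$d^{3/7}$, and in their Section~1.1 they record the extension of the $d^{1/3}$
law beyond product distributions as an open question.

We answer this question in two forms. The stronger form concerns the spectral
gap, which controls both geometric convergence and the Monte Carlo variance of
every square-integrable function. Let $P_h$ be the MALA kernel with step size
$h$. A gap of order $d^{-1/3}$ cannot be guaranteed for $P_h$ itself:
Proposition~\ref{prop:fixed} shows that its worst-case gap is at most of order
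$d^{-2/3}\log d$ for fixed $\kappa\geq2$ and $\gamma$. We therefore use the kernel
\[
\overline P_H=\frac1H\int_0^HP_h\,\df h,
\]
for which \citet{Qin2026} proved a gap of order $(\kappa\sqrt d)^{-1}$, up to
logarithms, without regularity of the Hessian. Theorem~\ref{thm:main} gives
\[
\Gap(\overline P_H)\geq\frac{c}{\kappa(\gamma^2d)^{1/3}}
\qquad\text{for}\qquad H=\frac1{L(\gamma^2d)^{1/3}},
\]
with $c$ universal. By Proposition~\ref{prop:optimal}, the dependence on
$\kappa$, $\gamma$ and $d$ is sharp, whatever the distribution of the step
size, throughout the range $1\leq\gamma\leq d^{1/4}$. At the end of this range
the rate meets the first-order rate $\kappa\sqrt d$.

The second form is posed in the setting of \citet{CGJ2023}: a fixed step size,
a warm start, and no convexity. Theorem~\ref{thm:warm} replaces their exponent
$3/7$ by $1/3$, which is again optimal.

The proof builds on the central idea of \citet{Qin2026}. The gaps of the
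individual kernels $P_h$ are too small to be useful. One should instead give
each range of step sizes a separate task, and combine the ranges by a
Cauchy--Schwarz inequality weighted by their probabilities. In Qin's argument,
the task of a range is to move mass out of sets of a prescribed size. In ours,
the task of the step size $h$ is to approximate a test function, away from an
exceptional set, by a function that is regular at length $\sqrt h$. Smaller
steps recover what was missed on the exceptional set. The Poincar\'e
inequality of $\pi$ is used only at the largest step size. For this reason the
price of the small steps is added to the relaxation time and does not multiply it.

We also need an acceptance estimate for $h\gg d^{-1/2}$. A total-variation
comparison with the Langevin diffusion, as in \citet{Chewi2021} and
\citet{Qin2026}, cannot provide one. Already for the standard Gaussian target,
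the proposal and the diffusion have transition variances $2h$ and $1-e^{-2h}$,
so they are nearly singular when $h^2d$ is large. We compare the proposal with
its own time reversal. Given the midpoint of the move, reversal reflects the
displacement through the origin, and the law of the displacement is strongly
log-concave on the ball that matters. A logarithmic Sobolev inequality then
bounds the log acceptance ratio by its gradient, which we can estimate from
the Frobenius condition.

\subsection*{Relation to existing work}

Diffusion limits with the exponent $1/3$ have been extended to certain changes
of measure from product or Gaussian laws \citep{BRS2009,PST2012}. These are
limit theorems and do not bound the mixing time in a given dimension.
\citet{Chewi2021} proved the warm-start rate $d^{1/3}$, up to logarithms, for
the standard Gaussian distribution. Other nonasymptotic analyses of MALA under
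higher-order assumptions include \citet{Eberle2014} and \citet{MV2019}. To our
knowledge, $d^{3/7}$ was the best mixing bound for MALA on the present class.
The best published spectral-gap bound was that of \citet{Qin2026}; see
\citet{LiuTong2026} for an earlier fixed-step bound and \citet{GLR2026} for
general properties of randomized step sizes.

Several of our tools are borrowed. Conditioning on an auxiliary point to gain
strong log-concavity is the principle of the proximal sampler \citep{LST2021a}.
The gradient inequality \eqref{eq:gradient-form} appears in
\citet{CELSZ2022}. Exponential weights with a small Lipschitz constant are used
as in \citet{Agmon1982}. Approximating a function at dyadic scales and summing
the differences is a standard device of interpolation theory \citep{BL1976},
and regularization by local medians is familiar from the theory of Sobolev spaces.
The last step of our aggregation has the same form as
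\citet[Lemma~3.5]{Qin2026}, which is related to \citet{ChenWang2000}. Our hard
targets are cosine perturbations of a Gaussian, as in
\citet{Chewi2021,LST2021b,WSC2022,Qin2026}.

Other algorithms have smaller query complexity than MALA; see
\citet{CGJ2023,BouRabee2026,CCRZ2026,OpenAI2026,ZhouSuzuki2026}. Our optimality
statements concern MALA and its step-size mixtures.

\subsection*{Organization}

Section~\ref{sec:main} contains the results. Section~\ref{sec:ingredients}
states the acceptance and approximation estimates and proves the aggregation
lemma. Section~\ref{sec:proof} assembles them into proofs of the two theorems.
The remaining proofs are in the appendices.

\subsection*{Generative AI disclosure}

This article was produced by an AI system. Its proofs have not been checked
by a proof assistant.

\section{Setup and Main Results}\label{sec:main}

We write $\abs{\cdot}$ for the Euclidean norm, and $\norm{\cdot}_{\mathrm{op}}$
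and $\norm{\cdot}_{\mathrm F}$ for the operator and Frobenius norms. The letters
$c$ and $C$ denote positive universal constants that may change between
occurrences. Throughout, $U\in C^2(\R^d)$, the function $e^{-U}$ is integrable,
$\pi$ is the probability measure proportional to it, and there are $L>0$ and
$\gamma\geq1$ such that
\begin{equation}\label{eq:smooth}
\norm{\nabla^2U(x)}_{\mathrm{op}}\leq L,\qquad
\norm{\nabla^2U(x)-\nabla^2U(y)}_{\mathrm F}\leq\gamma L^{3/2}\abs{x-y},
\qquad x,y\in\R^d.
\end{equation}
For $0<m\leq L$, let $\cU(m,L,\gamma)$ be the class of such potentials that
also satisfy $\nabla^2U\succeq mI_d$, and put $\kappa=L/m$.

An unadorned $\norm{\cdot}$ is the $L^2(\pi)$ norm, with the Euclidean or
Frobenius norm inside the integral for vector or matrix fields. The space
$H^1(\pi)$ consists of the functions in $L^2(\pi)$ with a weak gradient in
$L^2(\pi)$. It contains $C_c^\infty(\R^d)$ as a dense subspace. Every
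$U\in\cU(m,L,\gamma)$ satisfies the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
m\Var_\pi(g)\leq\norm{\nabla g}^2,\qquad g\in H^1(\pi);
\end{equation}
see \citet{BobkovLedoux2000}.

Let $Q_h(x,\cdot)=N_d(x-h\nabla U(x),2hI_d)$, with density $q_h(x,\cdot)$, and let
\[
R_h(x,y)=\log\frac{e^{-U(y)}q_h(y,x)}{e^{-U(x)}q_h(x,y)}.
\]
The kernel $P_h$ draws $y$ from $Q_h(x,\cdot)$, moves there with probability
$1\wedge e^{R_h(x,y)}$, and otherwise stays at $x$. It is $\pi$-reversible, and
so is any mixture over $h$, such as $\overline P_H$. For a $\pi$-reversible
kernel $P$, put
\[
\cE_P(f)=\frac12\iint[f(y)-f(x)]^2\,\pi(\df x)P(x,\df y),\qquad
\Gap(P)=\inf_{0<\Var_\pi(f)<\infty}\frac{\cE_P(f)}{\Var_\pi(f)}.
\]
Let $n_{\mathrm{mix}}(P,\mu,\epsilon)$ be the least $n$ with
$\TV(\mu P^n,\pi)\leq\epsilon$. A distribution $\mu$ is $M$-warm if
$\df\mu/\df\pi\leq M$.

\begin{theorem}\label{thm:main}
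Let $U\in\cU(m,L,\gamma)$ and $h_\star=L^{-1}(\gamma^2d)^{-1/3}$. For a
universal constant $c_0>0$ and every $H>0$,
\begin{equation}\label{eq:main}
\Gap(\overline P_H)\geq c_0\,\frac mH\min\{H,h_\star\}^2.
\end{equation}
\end{theorem}

The right side is largest at $H=h_\star$. For a stationary chain $(X_k)$ with
kernel $P$, write
$\operatorname{avar}_P(f)=\lim_n n\Var(n^{-1}\sum_{k<n}f(X_k))$.

\begin{corollary}\label{cor:main}
Let $U\in\cU(m,L,\gamma)$, $H=h_\star$ and $T=\kappa(\gamma^2d)^{1/3}/c_0$.
Then $\Gap(\overline P_H)\geq1/T$, and
$\operatorname{avar}_{\overline P_H}(f)\leq2T\Var_\pi(f)$ for every
$f\in L^2(\pi)$. If $\df\mu/\df\pi\in L^2(\pi)$, then
\[
\TV\left(\mu\Big(\frac{I+\overline P_H}{2}\Big)^n,\pi\right)
\leq\frac12\norm{\frac{\df\mu}{\df\pi}-1}e^{-n/(2T)},\qquad n\geq0.
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, the spectrum of $\overline P_H$ on mean-zero functions
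lies in $[-1,1-1/T]$. The asymptotic variance is the integral of
$(1+\lambda)/(1-\lambda)\leq2T$ against the spectral measure of the centered
function \citep{KV1986}. The lazy kernel has norm at most $1-1/(2T)$ on
mean-zero functions, and total variation is at most half the $L^2(\pi)$ distance
between densities.
\end{proof}

The next two results are proved in Appendix~\ref{app:obstructions}. The first
shows that no distribution of the step size does better.

\begin{proposition}\label{prop:optimal}
Let $d\geq2$, $\kappa\geq2$ and $1\leq\gamma\leq d^{1/4}$. There are a smooth
$U\in\cU(m,L,\gamma)$ and a $2$-warm distribution $\mu$ with the following
property. For every probability measure $\nu$ on $(0,\infty)$, the kernel
$P=\int P_h\,\nu(\df h)$ satisfies
\[
\Gap(P)\leq\frac{C}{\kappa(\gamma^2d)^{1/3}},\qquad
n_{\mathrm{mix}}\Big(\frac{I+P}2,\mu,\frac1{10}\Big)
\geq c\,\kappa(\gamma^2d)^{1/3}.
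\]
\end{proposition}

In this range of parameters we therefore have, up to universal constants,
\[
\sup_\nu\ \inf_{U\in\cU(m,L,\gamma)}\Gap\Big(\int P_h\,\nu(\df h)\Big)
\asymp\frac1{\kappa(\gamma^2d)^{1/3}}.
\]
The second result shows that restricting $\nu$ to point masses loses a factor
of order at least $d^{1/3}/\log(\kappa d)$.

\begin{proposition}\label{prop:fixed}
Let $d\geq2$, $\kappa\geq2$ and $1\leq\gamma\leq d^{1/4}$. Then
\[
\sup_{h>0}\ \inf_{U\in\cU(m,L,\gamma)}\Gap(P_h)
\leq\frac{C\log(\kappa d)}{\kappa(\gamma d)^{2/3}}.
\]
\end{proposition}

This obstruction comes from a set of very small probability, which a warm
start rarely visits. Accordingly, a fixed step size suffices when it may depend
on the warmness and the tolerance. Convexity is not assumed in the next theorem.

\begin{theorem}\label{thm:warm}
Suppose that \eqref{eq:smooth} holds and that \eqref{eq:poincare} holds for
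some $m\in(0,L]$. Let $\kappa=L/m$, let $\mu$ be $M$-warm, let
$\epsilon\in(0,1/2]$, and put $\ell=\log(2M/\epsilon)$. There are universal
constants $c_{\mathrm w},C>0$ such that
\begin{equation}\label{eq:warm-step}
0<Lh\leq\frac{c_{\mathrm w}}
{\max\{(\gamma^2d\,\ell^2)^{1/3},\ \gamma\ell,\ \log\kappa\}}
\quad\Longrightarrow\quad
n_{\mathrm{mix}}\Big(\frac{I+P_h}2,\mu,\epsilon\Big)\leq\frac{C\ell}{mh}.
\end{equation}
\end{theorem}

When the first entry of the maximum dominates, the largest admissible step
gives a mixing time of order $\kappa\gamma^{2/3}d^{1/3}\ell^{5/3}$.
\citet{CGJ2023} assume an isoperimetric inequality with coefficient $\psi$ and
obtain $L\psi^{-2}\gamma^{2/3}d^{3/7}$ up to logarithms. By Cheeger's inequality,
their assumption implies \eqref{eq:poincare} with $m$ of order $\psi^2$.

\begin{remark}\label{rem:examples}
Let $U$ be a quadratic function plus $\sum_i\varphi_i(\ip{a_i}{x})$, where
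$\abs{\varphi_i'''}\leq\tau$ and $\sum_ia_ia_i^\top\preceq\Lambda I_d$. Then
$\abs{a_i}^2\leq\Lambda$, so for every vector $u$ and matrix $B$,
\[
\sum_i\abs{\ip{a_i}{u}}\abs{\ip{a_i}{Ba_i}}
\leq\Lambda\abs u\Big(\sum_i\abs{Ba_i}^2\Big)^{1/2}
\leq\Lambda^{3/2}\abs u\norm B_{\mathrm F}.
\]
Hence $\nabla^2U$ is $\tau\Lambda^{3/2}$-Lipschitz in the Frobenius norm. For
logistic regression with prior $N_d(0,m^{-1}I_d)$, one may take $\tau=1/8$ and
$L=m+\Lambda/4$. Thus $\gamma=1$, for every design matrix and every sample size.
\end{remark}

\section{Ingredients of the Proof of Theorem~\ref{thm:main}}
\label{sec:ingredients}

The change of variables $x\mapsto\sqrt L\,x$ replaces $(m,L,h)$ by
$(1/\kappa,1,Lh)$ and preserves $\gamma$. We assume $L=1$ from now on,
including in the appendices. Expanding the Gaussian densities gives the
standard formula
\begin{equation}\label{eq:R}
R_h(x,y)=U(x)-U(y)+\frac12\ip{y-x}{\nabla U(x)+\nabla U(y)}
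+\frac h4\big(\abs{\nabla U(x)}^2-\abs{\nabla U(y)}^2\big).
\end{equation}

\subsection{Acceptance away from a thin set}

We measure exceptional sets by a quadratic-form inequality. Call a measurable
set $E$ \emph{$h$-thin} if
\begin{equation}\label{eq:thin}
\int_Ef^2\,\df\pi\leq\frac1{16}\big(\norm f^2+h\norm{\nabla f}^2\big),
\qquad f\in H^1(\pi).
\end{equation}
Thus a function that is regular at length $\sqrt h$ cannot concentrate on $E$.
An $h$-thin set is also $h'$-thin for every $h'\geq h$.

Let $V:\R^d\to[0,\infty)$ be bounded and let $N\subseteq\R^d$ be measurable. We
call $(V,N)$ an \emph{acceptance profile at step $h$} if
\begin{enumerate}[label=(\alph*)]
\item $V$ is Lipschitz with constant at most $1/(4\sqrt h)$;
\item the set $\{V>0\}$ is $h$-thin;
\item $Q_h\big(x,\{y:R_h(x,y)\geq-1-V(x)\}\big)\geq5/6$ for every $x\notin N$.
\end{enumerate}
The main estimate of the article is proved in Appendix~\ref{app:profile}.

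\begin{proposition}\label{prop:profile}
Put $\sigma_h=\gamma h\sqrt{1+hd}$. There is a universal
$c_{\mathrm a}\in(0,1)$ such that, whenever $\sigma_h\leq c_{\mathrm a}$, there
is an acceptance profile $(V_h,N_h)$ at step $h$ with
\begin{equation}\label{eq:profile-tails}
\pi(V_h>1)\leq4e^{-c_{\mathrm a}/\sigma_h},\qquad\pi(N_h)\leq4e^{-2/h}.
\end{equation}
If $U$ is strongly convex, one may take $N_h=\varnothing$.
\end{proposition}

For sufficiently small steps there is no exceptional set. The threshold below,
obtained in Appendix~\ref{app:safe}, is of order $d^{-2/3}$. The first-order
threshold $d^{-1}$ would not be enough for Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:safe}
There is a universal $c_{\mathrm s}\in(0,1)$ such that, if
$U\in\cU(m,1,\gamma)$ and $h\leq c_{\mathrm s}mh_\star^2$, then
$(0,\varnothing)$ is an acceptance profile at step $h$.
\end{proposition}

\subsection{Approximation at one step size}

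An acceptance profile turns a bound on the MALA Dirichlet form into an
approximation by a Sobolev function. The approximation error is discounted on
the exceptional set, but the gradient is controlled on all of $\R^d$. The proof
is in Appendix~\ref{app:approx}.

\begin{proposition}\label{prop:approx}
Let $0<h\leq1$ and let $(V,N)$ be an acceptance profile at step $h$. For every
measurable $f:\R^d\to[0,1]$ there is $g\in H^1(\pi)$, with values in $[0,1]$,
such that
\[
h\norm{\nabla g}^2+\norm{e^{-V}(f-g)}^2\leq C\big[\cE_{P_h}(f)+\pi(N)\big].
\]
\end{proposition}

\subsection{Aggregation across step sizes}

The approximations at two consecutive scales are close outside two thin sets,
and their difference is regular. It follows that they are close in $L^2(\pi)$.

\begin{lemma}\label{lem:aggregation}
Assume \eqref{eq:poincare}. Let $h_j=2^{-j}h_0$ for $0\leq j\leq J$, let $E_j$
be $h_j$-thin, and suppose that $E_J=\varnothing$. Let $f\in L^2(\pi)$, and
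suppose that $g_j\in H^1(\pi)$ and $\alpha_j\geq0$ satisfy
\[
h_j\norm{\nabla g_j}^2+\int_{E_j^c}(f-g_j)^2\,\df\pi\leq\alpha_j^2,
\qquad0\leq j\leq J.
\]
Then
\[
\Var_\pi(f)^{1/2}\leq\frac{\alpha_0}{\sqrt{mh_0}}+3\sum_{j=0}^J\alpha_j.
\]
\end{lemma}

\begin{proof}
Fix $j<J$, and put $u=g_j-g_{j+1}$ and $\alpha=\alpha_j+\alpha_{j+1}$. The
triangle inequality gives
\[
\int_{(E_j\cup E_{j+1})^c}u^2\,\df\pi\leq\alpha^2,\qquad
h_j\norm{\nabla u}^2\leq2\alpha^2.
\]
Both $E_j$ and $E_{j+1}$ are $h_j$-thin, so
$\norm u^2\leq\alpha^2+(\norm u^2+2\alpha^2)/8$. Hence $\norm u\leq3\alpha/2$.
Since $\norm{f-g_J}\leq\alpha_J$, summing over $j$ gives
$\norm{f-g_0}\leq3\sum_j\alpha_j$. Finally, \eqref{eq:poincare} gives
$\Var_\pi(g_0)\leq\alpha_0^2/(mh_0)$.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For strongly convex potentials with a $1$-Lipschitz gradient,
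\citet[Theorem~2.1]{Qin2026} gives
$\Gap(\overline P_H)\geq c(m/H)\min\{H,1/d\}^2$. This implies \eqref{eq:main}
when $\gamma>d$, since then $h_\star<1/d$. We may thus assume $\gamma\leq d$.
Put $H_1=c_{\mathrm a}h_\star/2$. For $h\leq H_1$,
\begin{equation}\label{eq:sigma-small}
\sigma_h\leq\gamma h+\gamma h^{3/2}\sqrt d
\leq\frac{c_{\mathrm a}}2\Big(\frac\gamma d\Big)^{1/3}
+\Big(\frac{c_{\mathrm a}}2\Big)^{3/2}\leq c_{\mathrm a}.
\end{equation}

\bigskip
\noindent{\it Part 1: The ladder of step sizes.}

Suppose that $H\leq H_1$. Let $J\geq0$ be the least integer with
$2^{-J}H\leq c_{\mathrm s}mh_\star^2$. Since $H\leq h_\star$ and $mH\leq1$,
\begin{equation}\label{eq:J}
2^J\leq\max\Big\{1,\frac{2H}{c_{\mathrm s}mh_\star^2}\Big\}\leq\frac C{mH}.
\end{equation}
Fix a measurable $f:\R^d\to[0,1]$ and $h\in(H/2,H]$, and put $h_j=2^{-j}h$.
For $j<J$, Proposition~\ref{prop:profile} and \eqref{eq:sigma-small} provide an
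acceptance profile $(V_j,\varnothing)$ at step $h_j$. For $j=J$,
Proposition~\ref{prop:safe} provides one with $V_J=0$. By
Proposition~\ref{prop:approx}, the hypotheses of Lemma~\ref{lem:aggregation}
hold with $E_j=\{V_j>0\}$ and $\alpha_j^2=C\cE_{P_{h_j}}(f)$. Therefore
\begin{equation}\label{eq:ladder}
\Var_\pi(f)^{1/2}\leq\sum_{j=0}^J\beta_j\,\cE_{P_{2^{-j}h}}(f)^{1/2},
\qquad\beta_0=\frac C{\sqrt{mH}},\qquad\beta_j=C\quad(j\geq1).
\end{equation}

\bigskip
\noindent{\it Part 2: Weighting the rungs.}

Applying the Cauchy--Schwarz inequality to \eqref{eq:ladder} and using
\eqref{eq:J}, we get
\[
\Var_\pi(f)\leq\Big(\sum_{j=0}^J2^j\beta_j^2\Big)
\sum_{j=0}^J2^{-j}\cE_{P_{2^{-j}h}}(f)
\leq\frac C{mH}\sum_{j=0}^J2^{-j}\cE_{P_{2^{-j}h}}(f).
\]
Average over $h\in(H/2,H]$ and substitute $t=2^{-j}h$ in the $j$th term. The
resulting intervals are disjoint, so
\[
\Var_\pi(f)\leq\frac C{mH}\cdot\frac2H\sum_{j=0}^J
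\int_{2^{-j-1}H}^{2^{-j}H}\cE_{P_t}(f)\,\df t
\leq\frac{2C}{mH}\,\cE_{\overline P_H}(f).
\]

\bigskip
\noindent{\it Part 3: General test functions and endpoints.}

The last inequality extends to bounded $f$ by an affine change of values, and
then to $L^2(\pi)$ because both sides are continuous. Thus
$\Gap(\overline P_H)\geq cmH$ for $H\leq H_1$. For $H>H_1$ we have
$\cE_{\overline P_H}\geq(H_1/H)\cE_{\overline P_{H_1}}$, and hence
$\Gap(\overline P_H)\geq cmH_1^2/H$. As $H_1/h_\star$ is universal, these two
bounds give \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:warm}]
Note that $\ell\geq1$. If $c_{\mathrm w}\leq c_{\mathrm a}/2$, the condition in
\eqref{eq:warm-step} gives $\sigma_h\leq2c_{\mathrm w}/\ell\leq c_{\mathrm a}$.
Take $(V_h,N_h)$ from Proposition~\ref{prop:profile}. Given
$f:\R^d\to[0,1]$, take $g$ from Proposition~\ref{prop:approx}. Since
$\abs{f-g}\leq1$,
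\begin{align*}
\Var_\pi(f)&\leq\frac2m\norm{\nabla g}^2
+2e^2\norm{e^{-V_h}(f-g)}^2+2\pi(V_h>1)\\
&\leq\frac{C_2}{mh}\,\cE_{P_h}(f)+\frac{4C_2}{mh}e^{-2/h}
+8e^{-c_{\mathrm a}/\sigma_h}
\end{align*}
for a universal $C_2\geq1$. We have $h^{-1}e^{-1/h}\leq1$ and, by
\eqref{eq:warm-step}, $m^{-1}e^{-1/(2h)}\leq1$. The last two terms therefore sum
to at most
\[
4C_2e^{-\ell/(2c_{\mathrm w})}+8e^{-c_{\mathrm a}\ell/(2c_{\mathrm w})}.
\]
For a small enough universal $c_{\mathrm w}$, this is at most
$e^{-2\ell}\leq\epsilon^2/M^2$. By scaling, every $f$ with values in $[0,M]$ satisfies
\begin{equation}\label{eq:weak-poincare}
\Var_\pi(f)\leq\frac{C_2}{mh}\,\cE_{P_h}(f)+\epsilon^2.
\end{equation}

Let $P=(I+P_h)/2$. By reversibility, the density of $\mu P^n$ is
$f_n=P^n(\df\mu/\df\pi)$, and it takes values in $[0,M]$. The spectrum of $P$
lies in $[0,1]$, so $I-P^2\geq I-P$. With \eqref{eq:weak-poincare}, this gives
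\[
\Var_\pi(f_n)-\Var_\pi(f_{n+1})\geq\frac12\cE_{P_h}(f_n)
\geq\frac{mh}{2C_2}\big[\Var_\pi(f_n)-\epsilon^2\big].
\]
Since $\Var_\pi(f_0)\leq M$, induction yields
$\Var_\pi(f_n)\leq\epsilon^2+Me^{-nmh/(2C_2)}$. For $n\geq4C_2\ell/(mh)$ this is
at most $2\epsilon^2$, and then
$\TV(\mu P^n,\pi)\leq\Var_\pi(f_n)^{1/2}/2\leq\epsilon$.
\end{proof}

\vspace{1cm}
\noindent{\LARGE\bf Appendices}
\appendix

\section{Proofs of Propositions~\ref{prop:optimal} and~\ref{prop:fixed}}
\label{app:obstructions}

\subsection{A bound for product targets}

For a potential $u$ on $\R$, let $p(x,y)$ be the joint density of a stationary
state and its MALA proposal. Put $p^\top(x,y)=p(y,x)$ and
\[
B_u(h)=\iint\sqrt{p\,p^\top}\,\df x\,\df y\leq1.
\]
Use the coordinates $w=(x+y)/2$ and $\delta=y-x$. For $u(x)=\lambda x^2/2$ and
$z=\lambda h/2$, expanding the squares gives
\[
\sqrt{p\,p^\top}=\sqrt{\frac{\lambda}{2\pi}}\,\frac1{\sqrt{4\pi h}}
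\exp\Big\{-\frac\lambda2(1+z)w^2-\frac{1-z+z^2}{4h}\,\delta^2\Big\}.
\]
Since $1-z+z^2\geq3/4$, in this case
\begin{equation}\label{eq:gaussian-B}
B_u(h)=(1+z^3)^{-1/2},\qquad
\iint\delta^2\sqrt{p\,p^\top}\,\df x\,\df y\leq\frac{8h}3.
\end{equation}

Now take
\[
U(x)=\frac m2x_1^2+\sum_{i=2}^du(x_i),\qquad f(x)=\sin(\sqrt m\,x_1).
\]
Then $\int f\,\df\pi=0$ and $\norm f^2=(1-e^{-2})/2\geq2/5$. The stationary
density of accepted moves is the minimum of the forward and reversed joint
densities. It is at most their geometric mean, which factorizes over the
coordinates. Since $f$ is $\sqrt m$-Lipschitz in $x_1$, \eqref{eq:gaussian-B} gives
\begin{equation}\label{eq:product}
\cE_{P_h}(f)\leq\frac43\,mh\,B_u(h)^{d-1}.
\end{equation}
For $u(x)=x^2/2$ we have $B_u(h)\leq\min\{1,2/h\}$, and so
\begin{equation}\label{eq:gaussian-bound}
\cE_{P_h}(f)\leq\frac43\,m\min\{h,2\}.
\end{equation}

\subsection{Proving Proposition~\ref{prop:optimal}}

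\begin{proof}
It suffices to choose $u$ so that $U\in\cU(m,1,\gamma)$ and
\begin{equation}\label{eq:optimal-goal}
\sup_{h>0}\cE_{P_h}(f)\leq Cm(\gamma^2d)^{-1/3}.
\end{equation}
Indeed, the same bound then holds for $\cE_P(f)$, which proves the claim about
the gap. The measure $\mu=(1+f)\pi$ is $2$-warm. With $\widetilde P=(I+P)/2$,
the inequality $1-\lambda^n\leq n(1-\lambda)$ on $[0,1]$ gives
\[
2\TV(\mu\widetilde P^n,\pi)\geq\int f\,\widetilde P^nf\,\df\pi
\geq\frac25-n\,\cE_P(f),
\]
which proves the claim about the mixing time.

For $d=2$, \eqref{eq:optimal-goal} follows from \eqref{eq:gaussian-bound}. For
$d\geq3$, take
\[
u(x)=\frac38x^2-\frac{\cos(\gamma x)}{4\gamma^2}.
\]
Then $1/2\leq u''\leq1$ and $\abs{u'''}\leq\gamma$. Since $m\leq1/2$, we have
$U\in\cU(m,1,\gamma)$. The density proportional to $e^{-u}$ is within a
universal factor of a fixed Gaussian density, and $\abs{u'(x)}\leq\abs x$.
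Write $B=B_u(h)$, so that $2(1-B)=\iint(\sqrt p-\sqrt{p^\top})^2$.

Let $(X,Y)\sim p$ and $\phi(x,y)=y^2-x^2$. By antisymmetry,
$2\E\phi=\iint\phi\,(p-p^\top)$, so Cauchy--Schwarz gives
$(\E\phi)^2\leq2(1-B)\,\E\phi^2$. Integration by parts gives $\E[Xu'(X)]=1$ and
$\E u'(X)^2=\E u''(X)\geq1/2$. Hence $\E\phi=h^2\E u'(X)^2\geq h^2/2$.
Factoring $\phi=(y-x)(y+x)$ and using fourth moments gives
$\E\phi^2\leq C(h+h^4)$. Therefore
\begin{equation}\label{eq:B-first}
1-B\geq c\min\{h^3,1\}.
\end{equation}

Suppose that $h\geq1$. The proposal density is at most $(4\pi h)^{-1/2}$, so
$B\leq Ch^{-1/2}$. With \eqref{eq:B-first} and $\gamma\leq d^{1/4}$, this gives
\[
hB^{d-1}\leq C(1-c)^{d-3}\leq Cd^{-1/2}\leq C(\gamma^2d)^{-1/3}.
\]

Suppose that $h\leq1$, and let
$\Omega=\{\abs w\leq1,\ \abs\delta\leq\sqrt h\}$. On $\Omega$ we have
$\sqrt{p\,p^\top}\geq ch^{-1/2}$. Since $R_h=\log(p^\top/p)$,
\begin{equation}\label{eq:B-second}
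1-B=\iint\sqrt{p\,p^\top}\,\big[\cosh(R_h/2)-1\big]
\geq\frac c{\sqrt h}\iint_\Omega R_h^2\,\df w\,\df\delta.
\end{equation}
The last term of \eqref{eq:R} is at most $h^{3/2}$ in absolute value on
$\Omega$. The other terms sum to
\[
\Theta=\frac{\sin(\gamma w)}{2\gamma^2}\,(s\cos s-\sin s),
\qquad s=\frac{\gamma\delta}2.
\]
We have $\int_{-1}^1\sin^2(\gamma w)\,\df w\geq1/2$. Also,
\[
\frac1S\int_0^S(s\cos s-\sin s)^2\,\df s\geq c\min\{S^6,S^2\},\qquad S>0,
\]
because the left side is positive and continuous, is asymptotic to $S^6/63$ at
zero, and is asymptotic to $S^2/6$ at infinity. Taking $S=\gamma\sqrt h/2$ and
using \eqref{eq:B-first} and \eqref{eq:B-second}, we obtain
\[
c\min\Big\{\gamma^2h^3,\frac h{\gamma^2}\Big\}
\leq\frac1{\sqrt h}\iint_\Omega\Theta^2
\leq\frac2{\sqrt h}\iint_\Omega R_h^2+8h^3\leq C(1-B).
\]
Consequently,
\[
hB^{d-1}\leq h\exp\big(-cd\min\{\gamma^2h^3,h/\gamma^2\}\big)
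\leq C\max\{(\gamma^2d)^{-1/3},\gamma^2/d\}.
\]
The first entry of the maximum is the larger one when $\gamma\leq d^{1/4}$.
In view of \eqref{eq:product}, this proves \eqref{eq:optimal-goal}.
\end{proof}

\subsection{Proving Proposition~\ref{prop:fixed}}

\begin{proof}
Put $t=C_3\log(\kappa d)\,(\gamma d)^{-2/3}$, where $C_3\geq1$ is a universal
constant chosen below. If $h\leq t$ or $t\geq1$, the Gaussian target in
\eqref{eq:gaussian-bound} has $\Gap(P_h)\leq Cmt$, as required.

Assume that $h>t$ and $t<1$. We use \citet[Proposition~A.1]{Qin2026}, with its
curvature bounds set to $1-\beta$ and $1$. It states that, for $\beta\in(0,1)$,
the potential
\[
\frac{1-\beta}2x_1^2+\sum_{i=2}^d\Big[\frac{2-\beta}4x_i^2
-\frac{\beta h}2\cos\Big(\frac{x_i}{\sqrt h}\Big)\Big]
\]
has Hessian between $(1-\beta)I_d$ and $I_d$, and that
$\Gap(P_h)\leq C\exp[-c(d-1)\min\{\beta h,1\}]$. Choose
$\beta=\min\{1/2,\gamma\sqrt h\}$. The Hessian is diagonal and is
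$\beta/(2\sqrt h)$-Lipschitz in the Frobenius norm, so the potential belongs to
$\cU(m,1,\gamma)$. Since $(\gamma d)^{2/3}\leq d$,
\[
\min\{\beta h,1\}\geq\min\{t/2,\gamma t^{3/2}\}
\geq\frac{C_3\log(\kappa d)}{2d}.
\]
For $C_3$ large enough, this gives $\Gap(P_h)\leq C/(\kappa d)\leq Cmt$.
\end{proof}

\section{Proof of Proposition~\ref{prop:profile}}\label{app:profile}

We first show that, given the current state $x$, the log ratio $R_h$ is
concentrated around a mean that varies slowly with $x$. We then show that,
given the midpoint of the move, it is concentrated around zero. Together these
facts force the set where the first mean is very negative to be thin.

We use the following standard inequalities; see \citet{BobkovLedoux2000}. Let
$\nu$ have density proportional to $e^{-\Phi}$ on an open convex set, where
$\Phi-\abs{\cdot}^2/(2s)$ is convex. Then, for locally Lipschitz $\phi$ and
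probability measures $\nu'$,
\begin{align}
\Var_\nu(\phi)&\leq s\,\E_\nu\abs{\nabla\phi}^2,\label{eq:P}\\
\Ent_\nu(\phi^2)&\leq2s\,\E_\nu\abs{\nabla\phi}^2,\label{eq:LS}\\
\abs{\int\xi\,\nu'(\df\xi)-\int\xi\,\nu(\df\xi)}^2
&\leq2s\,\KL(\nu'\,\|\,\nu).\label{eq:T}
\end{align}
Here $\Ent_\nu(\phi^2)=\E_\nu[\phi^2\log(\phi^2/\E_\nu\phi^2)]$. For a random
vector $\xi$, write $\norm\xi_2=(\E\abs\xi^2)^{1/2}$.

\subsection{Increments of the Hessian}

Since $\nabla^2U$ is Lipschitz, it is differentiable almost everywhere. Its
derivative $\nabla^3U$ agrees with the distributional derivative, so it is a
symmetric tensor almost everywhere. By \eqref{eq:smooth}, the matrix obtained
by contracting any one index with a vector $u$ satisfies
\begin{equation}\label{eq:third}
\norm{\nabla^3U(x)[u]}_{\mathrm F}\leq\gamma\abs u.
\end{equation}

\begin{lemma}\label{lem:increment}
Let $\xi$ be a random vector whose law has a density and satisfies
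\eqref{eq:P}. For $z\in\R^d$ and $\abs t\leq1$,
\[
\norm{\big[\nabla^2U(z+t\xi)-\nabla^2U(z)\big]\xi}_2
\leq3\gamma\sqrt s\,\norm\xi_2+2\abs{\E\xi}.
\]
\end{lemma}

\begin{proof}
We may assume $t\neq0$. Put $B=B(\xi)=\nabla^2U(z+t\xi)-\nabla^2U(z)$. The
Jacobian of $\xi\mapsto B\xi$ is $B+t\nabla^3U(z+t\xi)[\xi]$, whose Frobenius
norm is at most $2\gamma\abs\xi$. Applying \eqref{eq:P} to each coordinate gives
\[
\norm{B\xi-\E(B\xi)}_2\leq2\gamma\sqrt s\,\norm\xi_2.
\]
For a fixed unit vector $\theta$, the Jacobian of $\xi\mapsto B\theta$ is
$t\nabla^3U(z+t\xi)[\theta]$. In the same way,
$\norm{B\theta-\E(B\theta)}_2\leq\gamma\sqrt s$. As $B$ is symmetric and
$\norm B_{\mathrm{op}}\leq2$,
\[
\ip{\theta}{\E(B\xi)}=\E\ip{B\theta-\E(B\theta)}{\xi}+\ip{\E(B\theta)}{\E\xi}
\leq\gamma\sqrt s\,\norm\xi_2+2\abs{\E\xi}.
\]
Take the supremum over $\theta$ and add the two bounds.
\end{proof}

For $x,y\in\R^d$, write
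\[
\delta=y-x,\qquad A_t=\nabla^2U(x+t\delta),\qquad
\overline A=\int_0^1A_t\,\df t,
\]
so that $\nabla U(y)-\nabla U(x)=\overline A\delta$. Differentiating
\eqref{eq:R} gives
\begin{equation}\label{eq:grad-R}
\nabla_xR_h=\frac12(A_0-\overline A)\delta+\frac h2A_0\nabla U(x),\qquad
\nabla_yR_h=\frac12(A_1-\overline A)\delta-\frac h2A_1\nabla U(y).
\end{equation}
In the rest of this appendix, put
\[
D=d+\frac1h,\qquad\sigma=\sigma_h=\gamma h^{3/2}\sqrt D,
\]
and assume $\sigma\leq1/144$. Then $h\leq\sigma$, so $\sqrt h\leq1/12$.

\subsection{Conditioning on the current state}

Let $\overline R(x)=\int R_h(x,y)\,Q_h(x,\df y)$.

\begin{lemma}\label{lem:state}
The function $\overline R$ is continuously differentiable. There is a universal
$C_1\geq1$ such that, whenever $\abs{\nabla U(x)}\leq14\sqrt D$,
\[
\Var_{Y\sim Q_h(x,\cdot)}\big(R_h(x,Y)\big)\leq C_1^2\sigma^2,\qquad
\abs{\nabla\overline R(x)}\leq\frac{C_1\sigma}{\sqrt h}.
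\]
\end{lemma}

\begin{proof}
Write $Y=x-h\nabla U(x)+\sqrt{2h}\,Z$. The gradients in \eqref{eq:grad-R} are
continuous and grow at most linearly, so we may differentiate under the
expectation:
\begin{equation}\label{eq:grad-mean}
\nabla\overline R(x)=\E\big[\nabla_xR_h(x,Y)+(I_d-hA_0)\nabla_yR_h(x,Y)\big].
\end{equation}
Suppose that $\abs{\nabla U(x)}\leq14\sqrt D$. The Gaussian vector
$\delta=Y-x$ satisfies \eqref{eq:P} with $s=2h$. Moreover,
$\abs{\E\delta}\leq14h\sqrt D$ and $\norm\delta_2\leq3\sqrt{hD}$.
Lemma~\ref{lem:increment} with $z=x$ gives
\[
\norm{(A_t-A_0)\delta}_2\leq C\gamma h\sqrt D,\qquad0\leq t\leq1.
\]
Also $\norm{\nabla U(Y)}_2\leq\abs{\nabla U(x)}+\norm\delta_2\leq15\sqrt D$. By
Minkowski's inequality, both gradients in \eqref{eq:grad-R} have
$\norm\cdot_2$ norm at most $C\gamma h\sqrt D=C\sigma/\sqrt h$. The variance
bound follows from \eqref{eq:P}, and the gradient bound from \eqref{eq:grad-mean}.
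\end{proof}

\subsection{Conditioning on the midpoint}

Let $X\sim\pi$ and $Y\mid X\sim Q_h(X,\cdot)$. Put $W=(X+Y)/2$ and
$\Delta=Y-X$, and let $\mathcal B=\{\delta:\abs\delta<4\sqrt{hD}\}$. The map
$(x,y)\mapsto(w,\delta)$ has unit Jacobian. Hence the law $\nu_w$ of $\Delta$,
given $W=w$ and $\Delta\in\mathcal B$, has density proportional to
$e^{-\Phi_w}$ on $\mathcal B$, where
\[
\Phi_w(\delta)=U(x)+\frac1{4h}\abs{\delta+h\nabla U(x)}^2,\qquad
x=w-\frac\delta2.
\]
Put
\[
\rho_w(\delta)=R_h\Big(w-\frac\delta2,w+\frac\delta2\Big)
=\Phi_w(\delta)-\Phi_w(-\delta).
\]

\begin{lemma}\label{lem:midpoint}
If $\abs{\nabla U(w)}\leq13\sqrt D$, then $\nu_w$ satisfies
\eqref{eq:P}--\eqref{eq:T} with $s=4h$, and
\[
\E_{\nu_w}\rho_w^2\leq(41\sigma)^2.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: strong log-concavity.}
For $\delta\in\mathcal B$, put $x=w-\delta/2$ and $y=w+\delta/2$. Then
$\abs{\nabla U(x)}$ and $\abs{\nabla U(y)}$ are at most $14\sqrt D$, and
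$\abs{\delta+h\nabla U(x)}\leq6\sqrt{hD}$. The gradient of $\Phi_w$ is Lipschitz
on $\mathcal B$, and almost everywhere
\[
\nabla^2\Phi_w=\frac14A_0+\frac1{2h}\Big(I_d-\frac h2A_0\Big)^2
+\frac18\nabla^3U(x)\big[\delta+h\nabla U(x)\big].
\]
By \eqref{eq:third}, the last term has norm at most
$6\gamma\sqrt{hD}/8=3\sigma/(4h)$. Thus
\[
\nabla^2\Phi_w\succeq\Big(\frac1{2h}-\frac34-\frac{3\sigma}{4h}\Big)I_d
\succeq\frac1{4h}I_d,
\]
which proves the first assertion.

\smallskip
\emph{Step 2: comparison with the reflected law.}
Let $\check\nu_w$ be the image of $\nu_w$ under $\delta\mapsto-\delta$. It
satisfies the same inequalities. Because $\mathcal B$ is symmetric, the two laws
have the same normalizing constant, and $\df\nu_w/\df\check\nu_w=e^{-\rho_w}$.
Put $\mathcal I=\E_{\nu_w}\abs{\nabla\rho_w}^2<\infty$. Applying \eqref{eq:LS} to
$\check\nu_w$ and $\phi=e^{-\rho_w/2}$ gives
\begin{equation}\label{eq:mean-rho}
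0\leq-\E_{\nu_w}\rho_w=\KL(\nu_w\,\|\,\check\nu_w)\leq2h\mathcal I.
\end{equation}
The two laws have opposite means, so \eqref{eq:T} gives
\begin{equation}\label{eq:mean-delta}
2\abs{\E_{\nu_w}\delta}\leq4h\sqrt{\mathcal I}.
\end{equation}

\smallskip
\emph{Step 3: the gradient of the log ratio.}
By \eqref{eq:grad-R},
\[
\nabla\rho_w=\frac14\big[\nabla^2U(y)-\nabla^2U(x)\big]\delta
-\frac h4\big[A_1\nabla U(y)+A_0\nabla U(x)\big].
\]
The second term has length at most $7h\sqrt D$. For the first, apply
Lemma~\ref{lem:increment} under $\nu_w$ with $z=w$ and $t=\pm1/2$. By
\eqref{eq:mean-delta}, each application gives the bound
$24\gamma h\sqrt D+4h\sqrt{\mathcal I}$. Hence
\[
\sqrt{\mathcal I}\leq12\gamma h\sqrt D+2h\sqrt{\mathcal I}+7h\sqrt D.
\]
Since $h\leq1/144$, we get $\sqrt{\mathcal I}\leq20\gamma h\sqrt D$, that is,
$h\mathcal I\leq400\sigma^2$. Finally, \eqref{eq:P} and \eqref{eq:mean-rho} give
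\[
\E_{\nu_w}\rho_w^2\leq4h\mathcal I+(2h\mathcal I)^2
\leq1600\sigma^2+(800\sigma^2)^2\leq(41\sigma)^2.\qedhere
\]
\end{proof}

\subsection{Proving Proposition~\ref{prop:profile}}

\begin{proof}
Let $K=\max\{4C_1,82e^{64}\}$ and $c_{\mathrm a}=1/(4K)$, and assume
$\sigma\leq c_{\mathrm a}$. Put $v_{\max}=\sqrt{D/h}$, and define
\[
v(x)=\min\left\{v_{\max},\ \max\Big\{0,\ -\frac{\overline R(x)}{K\sigma}-1,\
\frac{\abs{\nabla U(x)}-12\sqrt D}{\sqrt h}\Big\}\right\}.
\]
We show that $V_h=K\sigma v$ and $N_h=\{v=v_{\max}\}$ have the required
properties.

\smallskip
\emph{Step 1: the Lipschitz bound.}
On $\{\abs{\nabla U}\geq13\sqrt D\}$, the function $v$ equals $v_{\max}$. On the
open set $\{\abs{\nabla U}<14\sqrt D\}$, Lemma~\ref{lem:state} shows that it is
locally Lipschitz with constant $h^{-1/2}$. Every point therefore has a
neighborhood on which $v$ is $h^{-1/2}$-Lipschitz, and so $v$ is
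$h^{-1/2}$-Lipschitz on $\R^d$. Since $K\sigma\leq1/4$, property (a) follows.

\smallskip
\emph{Step 2: acceptance.}
If $x\notin N_h$, then $\abs{\nabla U(x)}<13\sqrt D$ and
$\overline R(x)\geq-K\sigma-V_h(x)$. By Lemma~\ref{lem:state} and Chebyshev's
inequality, with probability at least $8/9$ a proposal $Y$ from $x$ satisfies
\[
R_h(x,Y)\geq\overline R(x)-3C_1\sigma\geq-2K\sigma-V_h(x)\geq-1-V_h(x).
\]
This is property (c).

If $U$ is strongly convex and $h\leq1$, then
$R_h(x,Y)\geq-h\abs Z^2/2$ for every $x$, where $Z$ is the Gaussian vector in
the proposal \citep[Appendix~B.4]{Qin2026}. By Markov's inequality,
$R_h(x,Y)\geq-3hd$ with probability at least $5/6$. On $N_h$ we have
$V_h=K\gamma hD\geq3hd$. In this case (c) holds at every point, and $N_h$ may be
replaced by the empty set.

\smallskip
\emph{Step 3: thinness.}
We have $\{V_h>0\}=E'\cup E''$, where
\[
E'=\{\abs{\nabla U}>12\sqrt D\},\qquad
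E''=\{\abs{\nabla U}\leq12\sqrt D,\ \overline R<-K\sigma\}.
\]
By density, it suffices to prove \eqref{eq:thin} for $f\in C_c^\infty(\R^d)$.
Integration by parts gives
\[
\int f^2\abs{\nabla U}^2\df\pi
=\int\big(f^2\operatorname{tr}\nabla^2U+2f\ip{\nabla f}{\nabla U}\big)\df\pi
\leq d\norm f^2+2\norm{\nabla f}^2+\frac12\int f^2\abs{\nabla U}^2\df\pi.
\]
Thus
\begin{equation}\label{eq:gradient-form}
\int f^2\abs{\nabla U}^2\df\pi\leq2d\norm f^2+4\norm{\nabla f}^2
\leq4D\big(\norm f^2+h\norm{\nabla f}^2\big),
\end{equation}
and consequently
\begin{equation}\label{eq:E-one}
\int_{E'}f^2\,\df\pi\leq\frac1{36}\big(\norm f^2+h\norm{\nabla f}^2\big).
\end{equation}

Now condition on $X=x\in E''$. Since $K\geq4C_1$, Lemma~\ref{lem:state} shows
that $R_h(x,Y)<-K\sigma/2$ with probability at least $3/4$. Also,
$\abs Z\leq2\sqrt d$ with probability at least $3/4$. On the latter event,
\[
\abs\Delta\leq12h\sqrt D+2\sqrt{2hd}<4\sqrt{hD},\qquad
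\abs{\nabla U(W)}\leq13\sqrt D.
\]
Both events occur together with probability at least $1/2$. Therefore
\begin{equation}\label{eq:transfer}
\int_{E''}f^2\,\df\pi\leq2\,\E\Big[f(X)^2\,
\1\big\{\abs{\nabla U(W)}\leq13\sqrt D,\ \Delta\in\mathcal B,\
\rho_W(\Delta)<-K\sigma/2\big\}\Big].
\end{equation}

Fix $w$ with $\abs{\nabla U(w)}\leq13\sqrt D$. Put
$S=\{\rho_w<-K\sigma/2\}$ and $\phi(\delta)=f(w-\delta/2)$. By
Lemma~\ref{lem:midpoint}, $\nu_w(S)\leq(82/K)^2\leq e^{-128}$, so
$\log\E_{\nu_w}\exp(128\cdot\1_S)\leq1$. The variational inequality for entropy
and \eqref{eq:LS} yield
\[
128\,\E_{\nu_w}[\phi^2\1_S]\leq\E_{\nu_w}\phi^2+\Ent_{\nu_w}(\phi^2)
\leq\E_{\nu_w}\Big[\big(f^2+2h\abs{\nabla f}^2\big)(w-\delta/2)\Big].
\]
Integrate this inequality over such $w$ against the measure
$\mathbb P(W\in\df w,\ \Delta\in\mathcal B)$. Since $W-\Delta/2=X\sim\pi$, the
right side integrates to at most $\norm f^2+2h\norm{\nabla f}^2$. With
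\eqref{eq:transfer}, we obtain
\[
\int_{E''}f^2\,\df\pi\leq\frac1{32}\big(\norm f^2+h\norm{\nabla f}^2\big).
\]
Adding \eqref{eq:E-one} proves property (b).

\smallskip
\emph{Step 4: tail bounds.}
The function $e^v-1$ is bounded and Lipschitz, and it vanishes outside the thin
set $\{v>0\}$. By \eqref{eq:thin} and Step~1,
\[
\norm{e^v-1}^2\leq\frac1{16}\big(\norm{e^v-1}^2+\norm{e^v}^2\big)
\leq\frac18\norm{e^v}^2.
\]
Hence $\norm{e^v}\leq2$, and $\pi(v\geq u)\leq4e^{-2u}$ for all $u\geq0$. Taking
$u=1/(K\sigma)$ and $u=v_{\max}\geq1/h$ gives \eqref{eq:profile-tails}.
\end{proof}

\section{Proof of Proposition~\ref{prop:safe}}\label{app:safe}

\begin{proof}
Only property (c) needs to be checked. Fix $x$, and write the displacement as
$\delta=b+\xi$, where $b=-h\nabla U(x)$ and $\xi=\sqrt{2h}\,Z$. With $A_t$ and
$\overline A$ as in Appendix~\ref{app:profile}, Taylor's formula turns
\eqref{eq:R} into
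\[
R_h=\int_0^1\Big(t-\frac12\Big)\ip{\delta}{A_t\delta}\df t
+\frac12\ip{b}{\overline A\delta}-\frac h4\abs{\overline A\delta}^2.
\]
Expand $\delta=b+\xi$ and use $\int_0^1(t-1/2)\,\df t=0$. This gives
\[
R_h=\int_0^1\Big[t\ip{b}{A_tb}+\Big(2t-\frac12\Big)\ip{b}{A_t\xi}
+\Big(t-\frac12\Big)\ip{\xi}{(A_t-A_0)\xi}\Big]\df t
-\frac h4\abs{\overline A\delta}^2.
\]
The first term integrates to at least $m\abs b^2/2$, and
$\abs{\overline A\delta}^2\leq2\abs b^2+2\abs\xi^2$. If $c_{\mathrm s}\leq1/2$,
then $h\leq m/2$, and so
\[
R_h\geq\frac m4\abs b^2-\Xi,\qquad
\Xi=\int_0^1\Big[2\abs{\ip{b}{A_t\xi}}+\abs{\ip{\xi}{(A_t-A_0)\xi}}\Big]\df t
+\frac h2\abs\xi^2.
\]

To estimate $\E\Xi$, introduce the deterministic matrices
$\widehat A_t=\nabla^2U(x+tb)$. Lemma~\ref{lem:increment} with $z=x+tb$ gives
$\|(A_t-\widehat A_t)\xi\|_2\leq6\gamma h\sqrt d$. Since
$\langle b,\widehat A_t\xi\rangle$ is a centered Gaussian variable with variance at most
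$2h\abs b^2$,
\[
\E\abs{\ip{b}{A_t\xi}}\leq\big(6\gamma h\sqrt d+\sqrt{2h}\big)\abs b.
\]
The absolute values of the eigenvalues of $\widehat A_t-A_0$ sum to at most
$\sqrt d\,\|\widehat A_t-A_0\|_{\mathrm F}\leq\gamma\sqrt d\,\abs b$. Hence
\[
\E\abs{\ip{\xi}{(A_t-A_0)\xi}}
\leq6\gamma h\sqrt d\cdot\sqrt{2hd}+2\gamma h\sqrt d\,\abs b.
\]
Together with $\E\abs\xi^2=2hd$, these estimates give
\[
\E\Xi\leq C\gamma h^{3/2}d+C\big(\gamma h\sqrt d+\sqrt h\big)\abs b.
\]
With probability at least $5/6$, we have $\Xi\leq6\,\E\Xi$. On this event,
minimizing the resulting quadratic lower bound over $\abs b$ shows that
\[
R_h\geq-C\Big(\gamma h^{3/2}d+\frac{\gamma^2h^2d}m+\frac hm\Big).
\]
Recall that $m\leq1\leq\gamma$. When $h\leq c_{\mathrm s}m(\gamma^2d)^{-2/3}$,
each of the three terms in parentheses is at most $c_{\mathrm s}$. A small enough
universal $c_{\mathrm s}$ therefore gives $R_h\geq-1$.
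\end{proof}

\section{Proof of Proposition~\ref{prop:approx}}\label{app:approx}

We first replace $f$ by a trimmed mean under the proposal. Trimming discards the
values of $f$ at rarely accepted proposals, which the Dirichlet form does not
control. An elliptic equation then extends the gradient bound across the
exceptional set.

\subsection{A trimmed local mean}

\begin{lemma}\label{lem:trimmed}
Under the assumptions of Proposition~\ref{prop:approx}, there is a Lipschitz
function $F:\R^d\to[0,1]$ such that
\[
\norm{e^{-V}(f-F)}^2+h\norm{e^{-V}\nabla F}^2\leq C\big[\cE_{P_h}(f)+\pi(N)\big].
\]
\end{lemma}

\begin{proof}
For $t\in[0,1]$, let $\theta_t(x)=Q_h(x,\{f>t\})$. The $N_d(z,2hI_d)$ probability
of a fixed set is a smooth function of $z$, with gradient of length at most
$(4\pi h)^{-1/2}$. The map $x\mapsto x-h\nabla U(x)$ is $C^1$ and $2$-Lipschitz.
Hence $\theta_t$ is $C^1$, and $\abs{\nabla\theta_t}\leq h^{-1/2}$.

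Choose a $C^1$ function $\Psi$ with $\Psi=0$ on $[0,1/3]$, $\Psi=1$ on $[2/3,1]$,
and $0\leq\Psi'\leq4$. Define
\[
F(x)=\int_0^1\Psi(\theta_t(x))\,\df t.
\]
Then $F$ is $C^1$, $0\leq F\leq1$, and $\abs{\nabla F}\leq4h^{-1/2}$. In
particular, $(f-F)^2+h\abs{\nabla F}^2\leq17$ everywhere, which accounts for the
contribution of $N$.

Let $x\notin N$, and put
\[
\eta(x)=\int[f(y)-f(x)]^2P_h(x,\df y),\qquad s^2=6e^{1+V(x)}\eta(x).
\]
By property (c), proposals outside a set of $Q_h(x,\cdot)$-measure $1/6$ are
accepted with probability at least $e^{-1-V(x)}$. For every $s'>s$, Markov's
inequality gives
\[
Q_h\big(x,\{\abs{f-f(x)}\geq s'\}\big)
\leq\frac16+\frac{e^{1+V(x)}\eta(x)}{(s')^2}\leq\frac13.
\]
Thus $\theta_t(x)\leq1/3$ for $t>f(x)+s$, and $\theta_t(x)\geq2/3$ for
$t<f(x)-s$. In both cases $\Psi(\theta_t(x))=\1\{t<f(x)\}$ and
$\Psi'(\theta_t(x))=0$. It follows that $\abs{F(x)-f(x)}\leq s$ and
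$\abs{\nabla F(x)}\leq8sh^{-1/2}$. Consequently,
\[
e^{-2V(x)}\big\{[f(x)-F(x)]^2+h\abs{\nabla F(x)}^2\big\}\leq C\eta(x).
\]
Integrate over $N^c$ and use $\int\eta\,\df\pi=2\cE_{P_h}(f)$.
\end{proof}

\subsection{Proving Proposition~\ref{prop:approx}}

\begin{proof}
Take $F$ from Lemma~\ref{lem:trimmed} and put $a=e^{-V}$. This weight is
Lipschitz and bounded away from zero. The functional
\[
g\longmapsto h\norm{\nabla g}^2+\int a\,(g-F)^2\,\df\pi
\]
is therefore coercive on $H^1(\pi)$ and has a unique minimizer $g$. Truncating to
$[0,1]$ does not increase the functional, so $0\leq g\leq1$. Put $r=a(g-F)$, which
belongs to $H^1(\pi)$. The Euler--Lagrange equation is
\begin{equation}\label{eq:EL}
h\int\ip{\nabla g}{\nabla\phi}\df\pi+\int r\phi\,\df\pi=0,
\qquad\phi\in H^1(\pi).
\end{equation}
In other words, $h\cL g=r$ weakly, where
$\cL\phi=\operatorname{tr}\nabla^2\phi-\ip{\nabla U}{\nabla\phi}$. Define
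$\alpha\geq0$ by
\[
\alpha^2=h\norm{\nabla g}^2+\norm r^2.
\]

\emph{Step 1: the gradient of $g$ does not concentrate on $\{V>0\}$.}
For compactly supported $\phi\in H^2(\R^d)$, integration by parts gives Bochner's
identity
\[
\norm{\cL\phi}^2=\norm{\nabla^2\phi}^2
+\int\ip{\nabla\phi}{\nabla^2U\,\nabla\phi}\df\pi.
\]
By interior elliptic regularity, $g\in H^2_{\mathrm{loc}}(\R^d)$. Apply the identity
to $\phi=\chi_ng$, where $\chi_n(x)=\chi(x/n)$ and $\chi\in C_c^\infty(\R^d)$ equals
one near the origin. Since $\nabla U$ grows at most linearly, the functions
$\cL\chi_n$ are uniformly bounded and tend to zero pointwise. Thus
$\cL(\chi_ng)\to\cL g$ and $\nabla(\chi_ng)\to\nabla g$ in $L^2(\pi)$. Fatou's
lemma and $\nabla^2U\succeq-I_d$ give
\[
\norm{\nabla^2g}^2\leq h^{-2}\norm r^2+\norm{\nabla g}^2.
\]
In particular, each partial derivative of $g$ belongs to $H^1(\pi)$. We have
$1-a\leq\1_{\{V>0\}}$. Applying \eqref{eq:thin} to the partial derivatives and
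summing, we find, since $h\leq1$,
\begin{equation}\label{eq:bad-energy}
h\int(1-a)\abs{\nabla g}^2\df\pi
\leq\frac h{16}\big(\norm{\nabla g}^2+h\norm{\nabla^2g}^2\big)
\leq\frac{\alpha^2}8.
\end{equation}

\emph{Step 2: the weighted energy.}
Take $\phi=r$ in \eqref{eq:EL}. Since
$\nabla r=a\nabla g-a\nabla F-r\nabla V$ and $\sqrt h\,\abs{\nabla V}\leq1/4$,
\begin{align*}
h\int a\abs{\nabla g}^2\df\pi+\norm r^2
&=h\int\ip{\nabla g}{a\nabla F+r\nabla V}\df\pi\\
&\leq\sqrt h\norm{\nabla g}\Big(\sqrt h\norm{a\nabla F}+\frac14\norm r\Big)
\leq\alpha\sqrt h\norm{a\nabla F}+\frac{\alpha^2}8.
\end{align*}
Adding \eqref{eq:bad-energy} gives
$\alpha^2\leq\alpha\sqrt h\norm{a\nabla F}+\alpha^2/4$, so
$\alpha\leq\frac43\sqrt h\norm{a\nabla F}$. Finally,
$a(f-g)=a(f-F)-r$, and hence
\[
h\norm{\nabla g}^2+\norm{a(f-g)}^2\leq2\alpha^2+2\norm{a(f-F)}^2.
\]
Lemma~\ref{lem:trimmed} bounds the right side by $C[\cE_{P_h}(f)+\pi(N)]$.
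\end{proof}

\end{document}
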